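\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Mickelsson algebras via triangular elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the classical or quantized enveloping algebra of a complex semi-simple Lie algebra $\g$,
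embedded in an associative algebra $\Ac$. Mudrov and Stukopin expressed elements of the localized
Mickelsson algebra $\hat Z(\Ac,\g)$ as sums over routes in a Hasse diagram. We give a short proof of
their theorem, in the classical and quantum cases together. One triangular operator removes all
components of a canonical element but the top one, preserving both its invariance and the sum over
routes. The remaining component is singular and equals that sum.
\end{abstract}

{\small\noindent \underline{Key words}: Mickelsson algebras, extremal projector, quantum Lax operators.\\
\underline{AMS classification codes}: 17B10, 17B37.}

\section{Introduction}

Mickelsson \cite{Mick} introduced step algebras in order to decompose representations of a Lie algebra
over a semi-simple subalgebra. Their general theory is due to Zhelobenko \cite{Zh1}, and
Gelfand--Tsetlin bases are among their best known applications \cite{Mol}.

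Suppose that an associative algebra $\Ac$ contains $U(\g)$ or $U_q(\g)$, and let $\Jc$ be the left
ideal of $\Ac$ with the positive simple root vectors as generators. The Mickelsson algebra $Z(\Ac,\g)$
can be identified with the space of singular vectors in $\Ac/\Jc$. After a localization, such vectors
are supplied by the extremal projector $\wp$ of \cite{AST,KT}, and the practical problem is to evaluate it.
Mudrov and Stukopin \cite[Theorem 7.3]{MS1} solved this problem for components $\psi_i$ of an invariant
tensor. They proved that an explicit sum $z_i$ over routes in a Hasse diagram is singular and equals
$\wp\psi_i$. This note gives a simpler proof of that theorem in its full generality.

The argument of \cite{MS1} descends from \cite{NM,M}. It lifts the action of root vectors to two free
modules spanned by routes and splits it into derivations, one for each arrow of the diagram. For every
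arrow, the routes are then sorted into chains of three types, and each type is shown to cancel.
The sequel \cite{MS2} relates the formula to the inverse Shapovalov form, relying on the same cancellation.

Another way to the formula is to find a normally ordered series for $\wp$ and apply it to $\psi_i$.
For Lie algebras, such a series follows from Khoroshkin's relation \cite{K} between $\wp$ and the
dynamical twist, combined with the ABRR equation \cite{ABRR}. Hartwig \cite{H} has recently derived it
directly, and more generally for relative projectors of Lie superalgebras. He uses the Casimir operator
to build a resolution of the identity on the universal Verma module, obtains a recursion for the
coefficients of $\wp$, and converts it into one of ABRR type. This covers the classical half of the
theorem. For quantum groups, the corresponding derivation of the ABRR equation involves the quantum
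Casimir element \cite{ES}.

Our proof neither computes $e_\al z_i$ term by term nor expands $\wp$. We change the tensor $\psi$ instead.
If all its components below the node $i$ vanish, then $z_i=\psi_i$ and there is nothing to prove.
We reduce to this case by means of a triangular operator $T$, which in the quantum case is the Lax matrix
times a diagonal one. It takes invariant tensors to invariant tensors (Lemma \ref{lem_inv}), and the sum
over routes is its left eigenvector (Lemma \ref{lem_eig}). The only structural fact used to show that
$z_i$ is singular is the intertwining property of the R-matrix, or its classical limit. No auxiliary
modules of routes, central elements, Verma modules or Shapovalov forms are needed.

The ingredients have precedents. Lemma \ref{lem_eig} is a form of the ABRR-type recursion noted for
sums over routes in \cite{M,MS2}, and the product of an R-matrix with a diagonal factor is the operator
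that underlies \cite{ABRR}. Projecting by a product of linear factors in one operator is the device of
L\"owdin \cite{L} and Zhelobenko \cite{Zh2}, and of the method of characteristic identities for tensor
operators \cite{BG,OCC}; see Remark \ref{rem_Cas}. What we add is the observation that such factors in
$T$ act on invariant tensors without changing $z_i$, so that triangularity alone finishes the proof.

Sections \ref{SecQG}--\ref{SecLax} fix the notation, which follows \cite{MS1}. The whole proof is in
Section \ref{SecProof}.

\section{Quantum group preliminaries}
\label{SecQG}

Fix a triangular decomposition $\g=\g_-\oplus\h\oplus\g_+$ with positive roots $\mathrm{R}^+$, simple
roots $\Pi$ and Weyl vector $\rho$. We write $\mu>0$ if $\mu\in\Z_+\Pi$ and $\mu\neq0$. The invariant
form $(\cdot,\cdot)$ identifies $\mu\in\h^*$ with an element $h_\mu\in\h$. Put
$$
\eta_\mu=h_\mu+(\mu,\rho)-\tfrac12(\mu,\mu)\in\h\oplus\C .
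$$
Since $(\al,\rho)=\frac12(\al,\al)$ for simple $\al$, we have
\begin{equation}
\label{eta}
\eta_{\mu+\al}-\eta_\mu=h_\al-(\al,\mu),\qquad \al\in\Pi .
\end{equation}

In the \emph{quantum case}, $q\in\C^\times$ is not a root of unity, a value of $\log q$ is fixed, and
$U=U_q(\g)$. Its generators $e_\al,f_\al,q^{\pm h_\al}$, $\al\in\Pi$, obey the quantum Serre relations and
$$
q^{h_\al}e_\bt=q^{(\al,\bt)}e_\bt q^{h_\al},\qquad
q^{h_\al}f_\bt=q^{-(\al,\bt)}f_\bt q^{h_\al},\qquad
[e_\al,f_\bt]=\delta_{\al\bt}[h_\al]_q,
$$
where $[x]_q=(q^x-q^{-x})/(q-q^{-1})$. In the \emph{classical case}, $U=U(\g)$, and we read $q^x$ as $1$
and $[x]_q$ as $x$. In both cases $U^0$ is the commutative Cartan part of $U$. The subalgebras $U^+$ and
$U^-$ are generated by the $e_\al$ and the $f_\al$ respectively, and $U^\pm[\pm\mu]$ are their weight spaces.

We need a standard series $\Fc=\sum_{\mu>0}\Fc_\mu$ with $\Fc_\mu\in U^+[\mu]\tp U^-[-\mu]$.
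In the quantum case it is defined by $\check\Ru=1\tp1+(q-q^{-1})\Fc$, where $\check\Ru$ is the universal
R-matrix without its Cartan factor. Its intertwining property, see \cite[Section 8.3]{ChP} or
\cite[Chapter 7]{J}, takes the following form in our conventions:
\begin{equation}
\label{int_q}
(1\tp e_\al+e_\al\tp q^{-h_\al})\,\check\Ru=\check\Ru\,(1\tp e_\al+e_\al\tp q^{h_\al}),\qquad\al\in\Pi .
\end{equation}
In the classical case, $\Fc=\sum_{\bt\in\mathrm{R}^+}e_\bt\tp f_\bt$ with $(e_\bt,f_\bt)=1$, and
\begin{equation}
\label{int_cl}
[1\tp e_\al+e_\al\tp1,\Fc]=e_\al\tp h_\al,\qquad\al\in\Pi .
\end{equation}
This is the component in $\g_+\tp(\h\oplus\g_-)$ of the identity expressing that the inverse of the
invariant form commutes with $1\tp e_\al+e_\al\tp1$.

\section{Mickelsson algebras}
\label{SecMick}

Let $\Ac\supset U$ be an associative algebra spanned by weight vectors of the adjoint $U^0$-action.
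Let $\hat U^0$ and $\hat\Ac$ be the rings of fractions of $U^0$ and $\Ac$ with denominators of the form
$[h_\mu+c]_q$, where $\mu\neq0$ and $c\in\C$. As in \cite{MS1}, the set of denominators is stable under
shifts by the weights of $\Ac$ and large enough for the formulas below to make sense. Set
$$
\hat\Jc=\sum_{\al\in\Pi}\hat\Ac e_\al,\qquad \Vc=\hat\Ac/\hat\Jc,\qquad
\Vc^+=\{v\in\Vc\mid e_\al v=0\ \text{ for all }\al\in\Pi\}.
$$
The localized Mickelsson algebra $\hat Z(\Ac,\g)$ is the quotient of the normalizer
$\{a\in\hat\Ac\mid \hat\Jc a\subset\hat\Jc\}$ by $\hat\Jc$. Thus its underlying space is $\Vc^+$.

Since $e_\al\hat U^0=\hat U^0e_\al$, the commutative ring $\hat U^0$ acts on $\Vc$ by right multiplication.
This action commutes with the left action of $U$, so we may treat right factors from $\hat U^0$ as scalars.
A vector $v\in\Vc$ has weight $\mu$ if, for all $\al\in\Pi$,
\begin{equation}
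\label{weight}
q^{h_\al}v=v\,q^{h_\al+(\al,\mu)}\quad\text{(quantum)},\qquad
h_\al v=v\bigl(h_\al+(\al,\mu)\bigr)\quad\text{(classical)}.
\end{equation}

The extremal projector \cite{AST,KT} is a series $\wp=1+\sum_{\mu>0}\wp_\mu$, with
$\wp_\mu\in\hat U^0U^-[-\mu]U^+[\mu]$, such that $e_\al\wp=0=\wp f_\al$ for all $\al\in\Pi$.
It acts on the $(U,\hat U^0)$-subbimodule $\Vc_{\rm nil}\subset\Vc$ of vectors killed by all sufficiently
long monomials in the $e_\al$. We shall only use the immediate consequences
\begin{equation}
\label{proj}
\wp v=v\quad\text{for }v\in\Vc^+,\qquad \wp f_\al v=0\quad\text{for }v\in\Vc_{\rm nil},\ \al\in\Pi .
\end{equation}

\section{Lax operators and Hasse diagrams}
\label{SecLax}

Let $(X,\pi)$ be a $U^+$-module graded by weights, with finite dimensional weight spaces. Choose a basis
$\{x_j\}_{j\in I_X}$ of vectors of weights $\nu_j$, and abbreviate $\pi^\al=\pi(e_\al)$ and
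$\eta_j=\eta_{\nu_j}$. The Hasse diagram of $X$ has the set of nodes $I_X$ and an arrow $j\leftarrow k$
whenever $\pi^\al_{jk}\neq0$ for some $\al\in\Pi$; in that case $\nu_j=\nu_k+\al$. We write $j\succ k$ if a
non-empty path leads from $k$ to $j$.

Following \cite{MS1}, we require every connected component of the diagram to be bounded from below.
Then there are no infinite descending paths. As each node receives finitely many arrows,
\emph{only finitely many nodes lie below a given one}. This is all we need from the requirement.

Let $\phi_{jk}\in U^-[\nu_k-\nu_j]$ be the entries of the matrix $F=(\pi\tp\mathrm{id})(\Fc)$. A non-zero
$(j,k)$-entry of a product $\pi^{\al_1}\cdots\pi^{\al_p}$ with $p\geqslant1$ yields a path from $k$ to $j$.
Hence $\phi_{jk}=0$ unless $j\succ k$.

\begin{definition}
A tensor $\psi=\sum_jx_j\tp\psi_j$, viewed as a column with entries $\psi_j\in\Vc$, is a
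\emph{canonical element} if each $\psi_j$ has weight $-\nu_j$ and
\begin{equation}
\label{can}
e_\al\psi_j+q^{-h_\al}\sum_{k\prec j}\pi^\al_{jk}\psi_k=0\qquad\text{for all $j$ and all }\al\in\Pi .
\end{equation}
\end{definition}

In \cite{MS1}, the $\psi_j$ form a basis of a module dual to $X$. We allow them to be linearly dependent
or zero. Canonical elements then form a right $\hat U^0$-module, which gives us room to modify them.

For $i\succ j$ put
$$
B^i_j=\frac{q^{-(\eta_i-\eta_j)}}{[\eta_i-\eta_j]_q}\in\hat U^0 .
$$
A \emph{route with top} $i$ is a sequence $\vec m=(m_0,\ldots,m_p)$ such that
$i=m_0\succ m_1\succ\dots\succ m_p$, where $p\geqslant0$. For an arbitrary column $\xi$ with entries in
$\Vc$, define
\begin{equation}
\label{z}
\xi_{\vec m}=\phi_{m_0m_1}\cdots\phi_{m_{p-1}m_p}\,\xi_{m_p}\,B^i_{m_1}\cdots B^i_{m_p},
\qquad z_i(\xi)=\sum_{\vec m}\xi_{\vec m}.
\end{equation}
The sum is finite and runs over all routes with top $i$; the route $(i)$ contributes $\xi_i$.
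The map $\xi\mapsto z_i(\xi)$ is right $\hat U^0$-linear. For a canonical element $\psi$, the vector
$z_i(\psi)$ is the element $z_i$ of \cite[Theorem 7.3]{MS1}.

\section{Construction of singular vectors}
\label{SecProof}

Fix a node $i$ and consider the finite set $I=\{j\mid j\preceq i\}$. The sum $z_i(\psi)$ and the equations
(\ref{can}) with $j\in I$ involve only nodes from $I$. The vectors $x_j$ with $j\notin I$ span a submodule
of $X$, and the matrices $\pi^\al$ and $F$ of the quotient are the $I\times I$ blocks of the original ones.
So we may assume that $I_X=I$. Matrices with entries in $U$ act on columns $\xi\in\Vc^I$ from the left,
and (\ref{can}) reads $(e_\al+q^{-h_\al}\pi^\al)\psi=0$.

Define scalars $t_j\in U^0$ and right $\hat U^0$-linear operators $D$ and $T$ on $\Vc^I$ by
$(D\xi)_j=\xi_jt_j$ and
$$
\begin{array}{lll}
t_j=q^{2(\eta_j-\eta_i)},\quad & T=RD,\quad R=1+(q-q^{-1})F\quad & \text{(quantum)},\\[4pt]
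t_j=\eta_j-\eta_i, & T=F+D & \text{(classical)}.
\end{array}
$$
For $k\prec i$, the product $B^i_k(t_i-t_k)$ equals $(q-q^{-1})t_k$ in the quantum case and $1$ in the
classical case. Therefore $t_i-t_k$ is invertible in $\hat U^0$, and in both cases
\begin{equation}
\label{T}
(T\xi)_j=\xi_jt_j+\sum_{k\prec j}\phi_{jk}\,\xi_k\,B^i_k(t_i-t_k).
\end{equation}

\begin{lemma}
\label{lem_inv}
If $\xi$ is a canonical element, then so is $T\xi$.
\end{lemma}
\begin{proof}
Every term of (\ref{T}) has weight $-\nu_j$, so only (\ref{can}) has to be checked.
If $\pi^\al_{jk}\neq0$, then $\eta_j-\eta_k=h_\al-(\al,\nu_k)$ by (\ref{eta}). Since $\xi_k$ has weight
$-\nu_k$, formula (\ref{weight}) gives
$$
\xi_kt_j=q^{2h_\al}\xi_kt_k\quad\text{(quantum)},\qquad
\xi_kt_j=\xi_kt_k+h_\al\xi_k\quad\text{(classical)}.
$$
Multiply the $j$-th equation (\ref{can}) for $\xi$ by $t_j$ on the right and substitute these expressions.
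In the quantum case the result is $(e_\al+q^{h_\al}\pi^\al)D\xi=0$. Then, by (\ref{int_q}),
$$
(e_\al+q^{-h_\al}\pi^\al)RD\xi=R\,(e_\al+q^{h_\al}\pi^\al)D\xi=0 .
$$
In the classical case the result is $(e_\al+\pi^\al)D\xi=-h_\al\pi^\al\xi$, whereas
$(e_\al+\pi^\al)F\xi=h_\al\pi^\al\xi$ by (\ref{int_cl}) and (\ref{can}). The two add up to zero.
\end{proof}

\begin{lemma}
\label{lem_eig}
For every column $\xi\in\Vc^I$, one has $z_i(T\xi)=z_i(\xi)\,t_i$.
\end{lemma}
\begin{proof}
Let $\vec m$ be a route with top $i$ and lowest node $j$. By (\ref{z}) and (\ref{T}),
$$
(T\xi)_{\vec m}=\xi_{\vec m}\,t_j+\sum_{k\prec j}\xi_{(\vec m,k)}\,(t_i-t_k).
$$
Sum over $\vec m$. The term $\xi_{(i)}$ gets the coefficient $t_i$. Any other route is uniquely of the form
$(\vec m,k)$, and its term gets the coefficient $t_k+(t_i-t_k)=t_i$.
\end{proof}

\begin{thm}[{\cite[Theorem 7.3]{MS1}}]
\label{main}
Let $\psi$ be a canonical element and $i\in I_X$. Then the vector
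$$
z_i(\psi)=\psi_i+\sum_{p\geqslant1}\ \sum_{i\succ m_1\succ\dots\succ m_p}
\phi_{im_1}\cdots\phi_{m_{p-1}m_p}\,\psi_{m_p}\,B^i_{m_1}\cdots B^i_{m_p}
$$
lies in $\Vc^+$ and coincides with $\wp\psi_i$.
\end{thm}
\begin{proof}
For $k\prec i$ define
$$
P_k\,\xi=(T\xi-\xi\,t_k)(t_i-t_k)^{-1}.
$$
By Lemma \ref{lem_inv}, $P_k$ takes canonical elements to canonical elements. By Lemma \ref{lem_eig},
$z_i(P_k\xi)=z_i(\xi)$.

Label the nodes below $i$ by $1,\ldots,n$ so that $j\prec k$ implies $j<k$. Suppose that
$\xi_1=\dots=\xi_{k-1}=0$. For every $j\leqslant k$, formula (\ref{T}) then reduces to $(T\xi)_j=\xi_jt_j$,
whence
$$
(P_k\xi)_j=\xi_j\,(t_j-t_k)(t_i-t_k)^{-1}=0,\qquad j=1,\ldots,k .
$$
By induction on $k$, all entries of the canonical element $\zeta=P_n\cdots P_1\psi$ below $i$ vanish.
Consequently
$$
z_i(\psi)=z_i(\zeta)=\zeta_i,
$$
and the $i$-th equation (\ref{can}) for $\zeta$ says that $e_\al\zeta_i=0$ for all $\al\in\Pi$.
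This proves that $z_i(\psi)\in\Vc^+$.

The last step is as in \cite{MS1}. The vectors $\psi_j$, $j\in I$, lie in $\Vc_{\rm nil}$ by (\ref{can})
and the finiteness of $I$. All $\phi_{jk}$ belong to $\sum_\al f_\al U^-$, so
$z_i(\psi)-\psi_i\in\sum_\al f_\al\Vc_{\rm nil}$. Now (\ref{proj}) gives
$z_i(\psi)=\wp z_i(\psi)=\wp\psi_i$.
\end{proof}

For example, let the diagram consist of one arrow $i\leftarrow k$ with $\pi^\al_{ik}=1$. Then
$\phi_{ik}=f_\al$, and the single step $P_k$ sends the column $(\psi_i,\psi_k)$ to
$(\psi_i+f_\al\psi_kB^i_k,\,0)$.

\begin{remark}
\label{rem_Cas}
The following observation is not needed for the proof, but it explains the link with \cite{L,Zh2}.
In the classical case, consider the Casimir element $C=d+\sum_{\bt\in\mathrm{R}^+}f_\bt e_\bt$, where
$d=h_\rho+\frac12\sum_sh_s^2$ for an orthonormal basis $\{h_s\}$ of $\h$. A canonical element $\xi$
satisfies $d\,\xi_j=\xi_j(d-\eta_j)$ and $\sum_\bt f_\bt e_\bt\xi=-F\xi$. Hence
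$T\xi=\xi(d-\eta_i)-C\xi$. On canonical elements, the $P_k$ are thus linear factors in $C$, like those in
Zhelobenko's infinite product for $\wp$. Working with $T$ itself makes both the triangularity and the sum
over routes visible, and it requires no quantum counterpart of $C$.
\end{remark}

\section{Generators for $\Ac=U(\ag)$}

Let $\ag\supset\g$ be a finite dimensional Lie algebra and $Y\subset\ag$ a $\g$-invariant complement
to $\g$. Take $X=Y^*$, and let $\{\psi_j\}\subset Y$ be the basis dual to $\{x_j\}$. In $\Vc$ we have
$e_\al\psi_j=[e_\al,\psi_j]=-\sum_k\pi^\al_{jk}\psi_k$, so $\psi$ is a canonical element.
Theorem \ref{main} gives
$$
\wp\psi_i=\psi_i+\sum_{p\geqslant1}\ \sum_{i\succ m_1\succ\dots\succ m_p}
\phi_{im_1}\cdots\phi_{m_{p-1}m_p}\,\psi_{m_p}\prod_{s=1}^{p}\frac1{\eta_i-\eta_{m_s}},
$$
where $\phi_{jk}=\sum_{\bt\in\mathrm{R}^+}\pi(e_\bt)_{jk}f_\bt$. The elements $\wp\psi_i$ are the standard
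PBW generators of $\hat Z(U(\ag),\g)$ over $\hat U^0$, see \cite{Zh1}, so we recover the explicit PBW system
of \cite[Section 8]{MS1}. The results of \cite[Sections 8 and 9]{MS1} on classical and quantum Levi
subalgebras likewise depend on the calculus of routes only through Theorem \ref{main}. Their deduction from
it needs no change.

\end{document}
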